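# The untrimmed likelihood ratio test for a threshold in moving-average models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Tong found the null limit of the quasi-likelihood ratio test of an MA model against a threshold MA model. They confined the threshold to a fixed compact interval and assumed errors with four moments and a continuous positive density. We prove their theorem for all atomless errors with finite variance. We then remove the restriction on the threshold. Under a tail moment condition, the supremum over the whole real line has a Gumbel limit, and a multiplier scheme gives asymptotically exact critical values. For Gaussian, Laplace and logistic errors the centring is explicit and free of nuisance parameters, for all orders and delays. For Student errors it can depend on the tail index.

## 1. Results

### 1.1 Setting

Let $p\ge q\ge1$ and $d\ge1$. The threshold MA model is
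$$y_t=\varepsilon_t+\sum_{i=1}^p\big(\phi_i+\psi_i1\{y_{t-d}\le r\}\big)\varepsilon_{t-i},\qquad \psi_i=0\ \ (i>q).$$
Write $\lambda=(\phi,\psi)$. We work throughout under the null hypothesis $\lambda_0=(\phi_0,0)$ and assume:

**(A)** The $\varepsilon_t$ are i.i.d. and atomless, with mean zero and finite variance. The parameter set $\Theta_1=\Theta\times\Theta_\psi$ is compact, with $\lambda_0$ in its interior. On $\Theta_1$, $\sum|\phi_i|<1$ and $\sum|\phi_i+\psi_i|<1$.

The conditions on $\Theta_1$ are those of Ling and Tong [15]. By rescaling we take $E\varepsilon_t^2=1$. Let $F$ be the distribution function of $y_t$, which is continuous.

With $y_s=\tilde\varepsilon_s=0$ for $s\le0$, define residuals by
$$\tilde\varepsilon_t(\lambda,r)=y_t-\sum_{i=1}^p\big(\phi_i+\psi_i1\{y_{t-d}\le r\}\big)\tilde\varepsilon_{t-i}(\lambda,r).\tag{1}$$
Put $\mathrm{RSS}(\lambda,r)=\sum_{t=1}^n\tilde\varepsilon_t^2(\lambda,r)$. Let $n\hat\sigma^2$ be its minimum subject to $\psi=0$, attained at $\hat\phi$. Define
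$$LR_n(r)=\frac{n\hat\sigma^2-\min_{\Theta_1}\mathrm{RSS}(\lambda,r)}{\hat\sigma^2},\qquad M_n=\sup_{r\in\mathbb R}LR_n(r).$$
The definition printed in [15] has an extra factor 2, but the limit stated there is the one for this normalisation.

Let $Y_t=(\varepsilon_{t-1},\dots,\varepsilon_{t-p})^\top$, $Z_t=(\varepsilon_{t-1},\dots,\varepsilon_{t-q})^\top$ and $\sum_j\pi_jz^j=(1+\sum_i\phi_{0i}z^i)^{-1}$. Let $R(r)$ be the residual of $\sum_j\pi_jZ_{-j}1\{y_{-j-d}\le r\}$ after $L^2$ projection on the coordinates of $\sum_j\pi_jY_{-j}$. Let $\mathbb G$ be the centred Gaussian process with kernel $K_{rs}=E\,R(r)R(s)^\top$, and put $\chi^2(r)=\mathbb G(r)^\top K_{rr}^{-1}\mathbb G(r)$.

### 1.2 Previous results

Ling and Tong [15, Theorem 2.2] proved that, for fixed $a<b$,
$$\sup_{r\in[a,b]}LR_n(r)\ \xrightarrow{d}\ \sup_{r\in[a,b]}\chi^2(r),\tag{2}$$
provided $E\varepsilon_t^4<\infty$ and $\varepsilon_t$ has a continuous positive density. They noted that $M_n$ is the natural statistic but diverges, and obtained no limit law for it.

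Later work enlarged the class of models:

- Li and Li treated GARCH errors [13] and ARMA models [14].
- Goracci, Giannerini, Chan and Tong [10] and Angelini et al. [1] treated score tests for ARMA and ARMA–GARCH models. Their theorems also assume four moments and a continuous positive density.
- For threshold autoregressions, see Chan [3, 4], Hansen [11], and Giannerini, Goracci and Rahbek [9].

All of these limit theorems trim the range of the threshold. I know of no limit law for the untrimmed statistic in a self-exciting threshold model.

Such laws are classical for a change point in time [6, 7]. Those proofs do not transfer. Here the score is not a partial-sum process of time-ordered observations, the regressors depend on the threshold variable, and the criterion is not quadratic.

### 1.3 New results

**Theorem 1.** Under (A) alone, (2) holds whenever $0<F(a)\le F(b)<1$.

For $0<x\le1/2$ define the tail indicators and tail moment matrices
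$$J_t^-(x)=1\{F(y_{t-d})\le x\},\quad J_t^+(x)=1\{F(y_{t-d})>1-x\},\quad H^\pm(x)=E\,Z_tZ_t^\top J_t^\pm(x).$$

**(T)** There are $\kappa>2$ and $C$ such that $E|\varepsilon_t|^\kappa<\infty$ and, for every $J=J_t^\pm(x)$ and every unit vector $v$,
$$E\big[|v^\top Z_t|^\kappa\mid J=1\big]^{2/\kappa}\le C\,E\big[(v^\top Z_t)^2\mid J=1\big],\qquad E\big[(v^\top Z_t)^2\mid J=1\big]\ge\frac1{C\log^C(e/x)}.$$

If $d>q$, then (T) says only that $E|\varepsilon_t|^\kappa<\infty$ for some $\kappa>2$. Put $\ell=\log\log n$.

**Theorem 2.** Under (A) and (T) there are constants $c_n\sim2\ell$ such that
$$P(M_n\le c_n+z)\to\exp(-e^{-z/2})\qquad(z\in\mathbb R).$$

The centring is explicit when tail regressors at different times are asymptotically orthogonal. Let $\xi_t^\pm(x)=H^\pm(x)^{-1/2}Z_tJ_t^\pm(x)$.

**(O)** There are $C,c>0$ such that $\|E\,\xi_0^\pm(x)\xi_h^\pm(x')^\top\|\le C\max(x,x')^c$ for $1\le h<p+d$, all $x,x'$, and all four choices of signs.

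**Theorem 3.** Assume (A), (T) and (O), and put
$$\tau_n=-q^{-1}\big[\log\det H^-(1/n)+\log\det H^+(1/n)\big].$$
Then $\tau_n\asymp\log n$, and Theorem 2 holds with
$$c_n=2\log\tau_n+q\log\log\tau_n-2\log\Gamma(q/2).$$
In particular, if $\tau_n\sim\vartheta\log n$, then
$$P\big(M_n\le2\ell+q\log\ell-2\log\Gamma(q/2)+z\big)\to\exp(-\vartheta e^{-z/2}).\tag{3}$$

**Corollary.** Assume (A).

1. Suppose $\varepsilon_t$ has a positive log-concave density $f$ with $-\log f(z)\sim c_0|z|^\beta$ as $|z|\to\infty$, where $c_0>0$ and $\beta\ge1$. Then (3) holds with $\vartheta=2$ for all $p,q,d,\phi_0$. This covers Gaussian, Laplace and logistic errors.
2. Suppose $d>q$ and $E|\varepsilon_t|^\kappa<\infty$ for some $\kappa>2$. Then (T) holds. If also $q=1$, then (3) holds with $\vartheta=2$.
3. Suppose $P(\pm\varepsilon_t>z)\asymp z^{-\alpha}$ with $\alpha>2$, as for Student errors. Then (T) holds for all $p,q,d$. If $q=d=1$, then (3) holds with $\vartheta=2(1-2/\alpha)$.

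The test can be calibrated without knowing $c_n$, using Gaussian multipliers as Hansen [11] did for trimmed tests. Let $\varepsilon_t^*$ be i.i.d. $N(0,1)$, independent of the data. Regress them on $\partial_\phi\tilde\varepsilon_t$, evaluated at $(\hat\phi,0)$. Let $LR_n^*(r)$ be the fall in the residual sum of squares when the regressors $\partial_\psi\tilde\varepsilon_t((\hat\phi,0),r)$ are added.

Put $k_n=(\log n)^{\log\ell}$. Let $M_n^*$ be the maximum of $LR_n^*(r)$ over those $r$ with at least $k_n$ observations on each side. The statistic $M_n$ itself remains untrimmed.

**Theorem 4.** Under (A) and (T), $\sup_z|P(M_n^*\le z\mid\text{data})-P(M_n\le z)|\to0$ in probability.

Like [15], we treat an MA null with i.i.d. errors; we make no claim about ARMA or GARCH nulls. Theorem 1 strictly contains the theorem of [15]. For $d\le q$, Theorems 2–4 use the tail condition (T), which has no counterpart in [15].

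## 2. Preliminaries

Constants $C,c>0$ and $\rho\in(0,1)$ may change from line to line. In (T) we may assume $\kappa\le3$. Put $\gamma=1-2/\kappa$ and $\kappa^*=\kappa/(\kappa-1)$.

A quantity is *negligible* if it is $o_p((\log n)^{-A})$ for every $A$. The sequence $k_n$ is chosen so that $k_n^{-c}$ is negligible for every $c>0$, while $(\log k_n)^{2/\kappa}=o(\ell)$. We assume (T) except where stated.

### 2.1 Shells

The matrices $H^\pm(x)$ are positive definite, because $v^\top Z_t\ne0$ a.s. for $v\neq0$. For $\xi=\xi_t^\pm(x)$ and any event $B$, (T) and Hölder's inequality give
$$\|\xi\|_\kappa\le Cx^{-\gamma/2},\qquad\|\xi\|_{\kappa^*}\le Cx^{\gamma/2},\qquad\|\xi1_B\|_2\le C(P(B)/x)^{\gamma/2}.\tag{4}$$
So for $x'\le x$ and either sign,
$$H(x')\le C(x'/x)^\gamma H(x),\qquad H(x)-H(x')\le C(1-x'/x)^\gamma H(x).$$
The first inequality and the lower bound in (T) give $\tau_n\asymp\log n$. Iterating the second with $x'/x$ close to 1 gives
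$$cH(x)\le H(x/2)\le H(x).\tag{5}$$

Call $r$ *lower* if $F(r)\le1/2$ and *upper* otherwise. Accordingly put $J_t(r)=1\{y_{t-d}\le r\}$ or $J_t(r)=1\{y_{t-d}>r\}$, and let $x(r)=EJ_t(r)$.

A *shell* of level $x=2^{-k}$, $k\ge1$, is the set of thresholds on one side with $x/2<x(r)\le x$. For $r$ in that shell define
$$X_t(r)=\binom{Y_t}{J_t(r)Z_t},\qquad N=\mathrm{diag}\big(I_p,H^\pm(x)^{1/2}\big),\qquad U_t(r)=N^{-1}X_t(r).$$
Then $|U_t(r)|\le e_t:=|Y_t|+|\xi_t^\pm(x)|$, where $\|e_t\|_2\le C$ and $\|e_t\|_\kappa\le Cx^{-\gamma/2}$.

Uniformly in $r$,
$$cI\le E\,U_t(r)U_t(r)^\top\le CI.\tag{6}$$
To see the lower bound, note that $\sup_{|v|=1}P(|v^\top Y_t|\le\delta)\to0$ as $\delta\to0$, since the errors are independent and atomless. Also $P(J_t(r)=0)\ge1/2$. For $h=(h_1,h_2)$ this gives $\|h^\top U_t\|_2\ge c|h_1|$. By (5) and the triangle inequality, $c|h_2|\le\|h^\top U_t\|_2+|h_1|$. These two bounds prove (6).

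### 2.2 An exact identity

Let $A_t(\lambda,r)$ be the companion matrix of recursion (1), formed from the stationary sequence $y$. Let $g_{t,j}(\lambda,r)$ be the top-left entry of $A_t\cdots A_{t-j+1}$, with $g_{t,0}=1$. It depends only on $\lambda$ and the indicators $1\{y_{t-d-i}\le r\}$, $0\le i<j$. It equals $\pi_j$ at $\lambda_0$.

In the $\ell^\infty$ operator norm each $A_t$ has norm at most 1. A product of $p$ of them has norm at most $\max_{\Theta_1}\max(\sum|\phi_i|,\sum|\phi_i+\psi_i|)<1$, as in [15, Theorem A.1]. Telescoping the products therefore gives
$$|g_{t,j}(\lambda,r)|\le C\rho^j,\qquad|g_{t,j}(\lambda,r)-g_{t,j}(\lambda',r)|\le C\rho^j|\lambda-\lambda'|.\tag{7}$$

Put $\theta=(\phi-\phi_0,\psi)$ for lower $r$, and $\theta=(\phi+\psi-\phi_0,-\psi)$ for upper $r$. Define
$$w_t=\sum_{j\ge0}g_{t,j}(\lambda,r)\,\theta^\top X_{t-j}(r).$$
Then
$$w_t+\sum_i\big(\phi_i+\psi_i1\{y_{t-d}\le r\}\big)w_{t-i}=\theta^\top X_t(r).\tag{8}$$
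It follows that $\varepsilon_t(\lambda,r):=\varepsilon_t-w_t$ solves the stationary version of (1).

On a shell put $h=\sqrt n\,N\theta$ and
$$V_t(\lambda,r)=\sum_jg_{t,j}U_{t-j}(r),\qquad S_n(\lambda,r)=\frac1{\sqrt n}\sum_{t=1}^n\varepsilon_tV_t,\qquad\Omega_n(\lambda,r)=\frac1n\sum_{t=1}^nV_tV_t^\top.$$
For every $\lambda\in\Theta_1$ we have exactly
$$Q_n(\lambda,r):=\sum_{t=1}^n\big[\varepsilon_t^2-\varepsilon_t^2(\lambda,r)\big]=2\sum_t\varepsilon_tw_t-\sum_tw_t^2=2h^\top S_n-h^\top\Omega_nh.\tag{9}$$

The vectors $V_t$ satisfy recursion (8) with right side $U_t$. Hence, for all $\lambda\in\Theta_1$,
$$\Omega_n(\lambda,r)\ge\frac cn\sum_{t=p+1}^nU_t(r)U_t(r)^\top.\tag{10}$$
We drop the argument $\lambda$ when $\lambda=\lambda_0$. The same recursion and (6) show that $\Omega_r:=E\,V_t(r)V_t(r)^\top$ satisfies $cI\le\Omega_r\le CI$.

*Initial values.* Let $\tilde Q_n(\lambda,r)=\mathrm{RSS}(\lambda_0,r)-\mathrm{RSS}(\lambda,r)$. There is an a.s. finite $C_\omega$, independent of $n,\lambda,r$, with
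$$|\tilde Q_n-Q_n|\le C_\omega|\lambda-\lambda_0|.\tag{11}$$
Indeed, for $t>d$ the difference $\tilde\varepsilon_t(\lambda,r)-\varepsilon_t(\lambda,r)$ solves the homogeneous recursion. So it and its Lipschitz constant in $\lambda$ are a.s. $O(\rho^t)$, uniformly in $\lambda,r$. Also, $\varepsilon_t(\lambda,r)$ and its Lipschitz constant are at most $C\sum_j\rho^j|\varepsilon_{t-j}|$. Summing the differences of squares gives (11).

### 2.3 Maximal inequalities

**Lemma 1.** Let $f_t(\lambda,r)=b_t\,g(\lambda,\iota_t(r))$, where $\iota_t(r)$ lists at most $m$ indicators $1\{y_{t-i}\le r\}$. Suppose that $b_t$ and these $y_{t-i}$ are fixed functions of $\varepsilon_t,\dots,\varepsilon_{t-m+1}$. Let $\lambda$ range over a set of diameter at most $\delta$, on which $|g|\le1$ and $g$ is $\delta^{-1}$-Lipschitz. Then for $1\le\nu\le3$,
$$\Big\|\sup_{\lambda,r}\Big|\sum_{t=1}^n(f_t-Ef_t)\Big|\Big\|_\nu\le Cm^2\big(n^{1/\nu}\|b_0\|_\nu+1\{\nu>2\}\,n^{1/2}\|b_0\|_2\big).$$
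The same holds with two thresholds $r,r'$.

*Proof.* Take any probability measure $Q$, reweight it by $b^2$, and normalise. The line splits into $O(m/\epsilon^2)$ intervals, some of them single points, within each of which $\iota(r)$ varies only on a set of measure at most $\epsilon^2$. Combine this with an $\epsilon\delta$-net for $\lambda$. The $L^2(Q)$ covering number at radius $\epsilon\|b\|_{Q,2}$ is then at most $(Cm/\epsilon)^C$. So the uniform entropy integral is at most $Cm$.

Split the sum into $m$ sums of i.i.d. terms. For each, [17, Theorem 2.14.1] bounds the $L^\nu$ norm of the supremum by a constant times the entropy integral times $\|(\sum b_t^2)^{1/2}\|_\nu$. Bound the last norm by subadditivity if $\nu\le2$, and by Rosenthal's inequality if $\nu>2$. ∎

**Lemma 2.** Let $r,r'$ range over shells of levels $x,x'\ge1/n$. Then:

(a) $\big\|\sup_{\lambda,r}|S_n(\lambda,r)|\big\|_\kappa\le C$.

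(b) $E\sup_{r,\,|\lambda-\lambda_0|\le\delta}\big(|S_n(\lambda,r)-S_n(r)|+\|\Omega_n(\lambda,r)-\Omega_n(r)\|\big)\le C\delta$.

(c) $E\sup_{r,r'}\big\|n^{-1}\sum_tV_t(r)V_t(r')^\top-E\,V_0(r)V_0(r')^\top\big\|\le C(n\min(x,x'))^{-\gamma}$. The same holds with $U$ in place of $V$.

Under (A) alone and on fixed shells, (a) holds with $\kappa=2$, (b) holds, and the left side of (c) tends to 0.

*Proof.* For (a), apply Lemma 1 to the coordinates of the centred terms $\varepsilon_tg_{t,j}U_{t-j}(r)$, with $m=j+p+d+1$. Their envelope is $C\rho^j|\varepsilon_t|e_{t-j}$, and $\varepsilon_t$ is independent of $e_{t-j}$. Summing over $j$ gives the bound $C(1+(nx)^{-\gamma/2})$.

For the first term of (b), use the same argument with $\nu=2$ and $g_{t,j}-\pi_j$ in place of $g_{t,j}$. By (7), the second term is at most $C\delta n^{-1}\sum_t(\sum_j\rho^je_{t-j})^2$.

For (c), apply Lemma 1 with $\nu=\kappa/2$ to $U_{t-i}(r)U_{t-j}(r')^\top$. Its envelope has $L^{\kappa/2}$ norm at most $C(xx')^{-\gamma/2}$. Then sum with weights $|\pi_i\pi_j|$.

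Under (A) alone, split this last envelope into a bounded part and a part of small $L^1$ norm. Use $\nu=2$ for the first and $\nu=1$ for the second. ∎

## 3. Reduction to a score process

Partition $\Omega_r$ into blocks of sizes $p$ and $q$. Put
$$K_r=\Omega_{22}-\Omega_{21}\Omega_{11}^{-1}\Omega_{12},\qquad P_r=K_r^{-1/2}\big(-\Omega_{21}\Omega_{11}^{-1},\ I_q\big),$$
$$\zeta_t(r)=P_rV_t(r),\qquad T_n(r)=P_rS_n(r)=n^{-1/2}\sum_t\varepsilon_t\zeta_t(r).$$
Let $G$ be the centred Gaussian process with covariance $E\,\zeta_0(r)\zeta_0(r')^\top$. Each $G(r)$ is standard normal in $\mathbb R^q$. Since $\zeta_0(r)$ is an invertible linear image of $R(r)$, the processes $|G|^2$ and $\chi^2$ have the same law.

Divide the thresholds into three ranges:

- the *bulk* $\mathcal B_n$, consisting of the shells with $nx\ge k_n$;
- the *intermediate range*, consisting of the shells with $\sqrt\ell\le nx<k_n$;
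- the *extreme range*, consisting of all other $r$. There $nx(r)<\sqrt\ell$.

**Proposition.** We have
$$\sup_{r\in\mathcal B_n}\big|LR_n(r)-|T_n(r)|^2\big|=o_p(1),\qquad\sup_{r\notin\mathcal B_n}LR_n(r)=o_p(\ell).$$

*Proof.* Note that
$$\hat\sigma^2LR_n(r)=\max_{\Theta_1}\tilde Q_n-\max_{\psi=0}\tilde Q_n,$$
and both maxima are nonnegative. The sum of $(nx)^{-\gamma}$ over the shells of the first two ranges tends to 0. By (6), (10) and Lemma 2(c), with probability tending to 1,
$$\Omega_n(\lambda,r)\ge cI\quad\text{for all }\lambda\in\Theta_1\text{ and all }r\text{ in these two ranges.}\tag{12}$$

*Bulk.* There are $O(\log n)$ shells, so Lemma 2(a) gives $\sup|S_n(\lambda,r)|=O_p(\sqrt{\log n})$. By (9), (11) and (12), both maximisers satisfy $|h|=O_p(\sqrt{\log n})$, uniformly in $r$.

By (T), $\|N^{-1}\|^2/n\le(\log n)^C/k_n$. So for large $n$ the ball $|h|\le\log n$ lies in $\{|\lambda-\lambda_0|\le k_n^{-1/3}\}\subset\Theta_1$. On this ball, (11) and Lemma 2(b,c), summed over the shells, give uniformly
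$$\tilde Q_n=2h^\top S_n(r)-h^\top\Omega_rh+\text{negligible}.$$
The constraint $\psi=0$ is $h_2=0$. The free and constrained maximisers of the quadratic also lie in the ball, with probability tending to 1. The difference of its two maxima is $|T_n(r)|^2$.

The same argument on one fixed shell shows that $\sqrt n(\hat\phi-\phi_0)=O_p(1)$ and $n\hat\sigma^2=\sum_t\varepsilon_t^2+O_p(1)$. By Lemma 1, $\hat\sigma^2=1+O_p(n^{-\gamma})$. This proves the first claim.

*Intermediate range.* By (9) and (12), $Q_n\le C|S_n(\lambda,r)|^2$. There are $O(\log k_n)$ shells. Hence Lemma 2(a) gives
$$\sup Q_n=O_p\big((\log k_n)^{2/\kappa}\big)=o_p(\ell).$$

*Extreme range.* Let $\bar J_s=J_s^-(\sqrt\ell/n)+J_s^+(\sqrt\ell/n)$, so that $J_s(r)\le\bar J_s$. Write $\theta=(\theta_1,\theta_2)$ and
$$\|w\|^2=\sum_{t=1}^nw_t^2,\qquad b^2=\sum_{s=p+1}^nJ_s(r)(\theta_2^\top Z_s)^2.$$
By (8),
$$C\|w\|^2\ge\sum_{s=p+1}^n(\theta^\top X_s)^2\ge\sum_{s=p+1}^n(1-\bar J_s)(\theta_1^\top Y_s)^2.$$
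Both $n^{-1}\sum(1-\bar J_s)Y_sY_s^\top$ and $n^{-1}\sum Y_sY_s^\top$ tend to $I$ in probability. With the triangle inequality this gives
$$\sqrt n|\theta_1|+b\le C\|w\|$$
uniformly, with probability tending to 1.

By Lemma 1, the terms of $\sum_t\varepsilon_tw_t$ involving $\theta_1$ are uniformly $O_p(1)\sqrt n|\theta_1|$. By (7), the terms involving $\theta_2$ are at most
$$C\sum_{s\le n}J_s(r)|\theta_2^\top Z_s|\,\eta_s,\qquad\text{where }\ \eta_s=\sum_{t\ge\max(s,1)}\rho^{t-s}|\varepsilon_t|.$$
The part with $s\le p$ is uniformly $O_p(1)$. The rest is at most $Cb\,(\sum_{s=1}^n\bar J_s\eta_s^2)^{1/2}$. This is $b\,O_p(\ell^{1/4})$, because $\eta_s$ is independent of $\bar J_s$. Therefore
$$Q_n\le O_p(1)+O_p(\ell^{1/4})\|w\|-\|w\|^2\le O_p(\sqrt\ell).$$
Together with (11), this proves the second claim. ∎

**Proof of Theorem 1.** Only finitely many shells meet $[a,b]$. On them, (5) and hence (6) hold without (T), because $H^\pm$ is positive definite. Repeat the bulk argument using the last sentence of Lemma 2. Now $\sup|S_n|=O_p(1)$, the maximisers have $|h|=O_p(1)$, and $\hat\sigma^2\to1$. Thus
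$$\sup_{[a,b]}\big|LR_n(r)-|T_n(r)|^2\big|=o_p(1).$$

Write $S_n(r)=\sum_j\pi_jn^{-1/2}\sum_t\varepsilon_tU_{t-j}(r)$. For each $j$, the inner sum splits into finitely many i.i.d. empirical processes. Their classes have a finite uniform entropy integral and a square-integrable envelope. They are therefore asymptotically tight in $\ell^\infty[a,b]$ [17, Theorem 2.5.2].

By Lemma 1, the terms with $j>m$ contribute at most $C\rho^m$ to the supremum in $L^2$. So $S_n$ is asymptotically tight. Its finite-dimensional distributions converge by the central limit theorem for stationary ergodic martingale differences. Hence $T_n\Rightarrow G$ in $\ell^\infty[a,b]$, and (2) follows. ∎

## 4. Gaussian approximation

Write $A_n\simeq B_n$ if the Lévy distance between the laws of $A_n$ and $B_n$ tends to 0.

**Lemma 3.** Let $(\mathcal N_r)$ be a centred Gaussian family of at most $(\log n)^C$ standard normal vectors in $\mathbb R^q$. Let $\Xi=(\Xi_r)$ be centred, with $\|\mathrm{Cov}\,\Xi-\mathrm{Cov}\,\mathcal N\|$ negligible. Suppose that either $\Xi$ is Gaussian, or $\Xi$ is a sum of independent centred vectors $\Xi^{(i)}$ with $\sum_iE|\Xi^{(i)}|^\kappa$ negligible. Then $\max_r|\Xi_r|^2\simeq\max_r|\mathcal N_r|^2$.

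*Proof.* We use Lindeberg's method. Let $D$ be the total dimension and $\delta=1/\log n$. Let $f$ be the indicator of $\{\max_r|u_r|\le z+\delta\}$ convolved with $N(0,\delta^4D^{-1}I)$. Then $f\ge1-\delta^2$ where $\max|u_r|\le z$, and $f\le\delta^2$ where $\max|u_r|>z+2\delta$. Its derivatives of order at most 3 are bounded by $(\log n)^C$.

Its second-order Taylor remainder is thus at most $(\log n)^C\min(|u|^2,|u|^3)\le(\log n)^C|u|^\kappa$. Replacing each $\Xi^{(i)}$ in turn by a Gaussian vector with the same covariance changes $Ef$ negligibly in total. By Gaussian interpolation, so does a negligible change of covariance.

The unsquared maxima are therefore within Lévy distance $O(\delta)$. Since $\max|\mathcal N_r|=O_p(\sqrt\ell)$, the claim follows. ∎

**Discretisation.** Cut each bulk shell into $1/\eta$ intervals, called cells, of equal $F$-measure. Here $1/\eta=\lceil(\log n)^A\rceil$, with $A$ so large that $\eta^{\gamma(\kappa-2)/2}\le(\log n)^{-10}$. Let the grid $\mathcal G$ contain one point from each cell.

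By (4), for $r,r'$ in one shell of level $x$,
$$\|U_t(r)-U_t(r')\|_2+\|P_r-P_{r'}\|+\|G(r)-G(r')\|_2\le C\big(|F(r)-F(r')|/x\big)^{\gamma/2}.\tag{13}$$
Here we use that $P_r$ is a Lipschitz function of $\Omega_r$ on $\{cI\le\Omega\le CI\}$.

Apply Lemma 1 on each cell, with envelope $|\varepsilon_t||\xi_{t-j}^\pm(x)|1\{y_{t-j-d}\in\text{cell}\}$. Over the cells of one shell, the second moments of these envelopes sum to at most $C$, and each is at most $C\eta^\gamma$. Their $\kappa$th moments sum to at most $Cx^{1-\kappa/2}$. Hence
$$\sum_{\text{cells}}E\sup_{r,r'\in\text{cell}}|S_n(r)-S_n(r')|^\kappa\le C\log n\,\big(\eta^{\gamma(\kappa-2)/2}+k_n^{1-\kappa/2}\big).$$
With (13), the largest oscillation of $T_n$ over a cell is $O_p((\log n)^{-3})$.

By (13), Dudley's entropy bound and Gaussian concentration, the largest oscillation of $G$ over a cell is $O_p(\eta^{\gamma/2}\sqrt\ell)$. The same tools give
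$$E\sup|G|\le C\sqrt{\log(2m)}\quad\text{over any union of }m\text{ shells.}\tag{14}$$
So the bulk suprema of $|T_n|^2$ and $|G|^2$ differ from their maxima over $\mathcal G$ by $o_p(1)$.

**Blocking.** The vector $(T_n(r))_{r\in\mathcal G}$ has dimension $D\le(\log n)^C$. Truncate the series defining $V_t(r)$ at lag $m=\lceil\log n\rceil$. Retain blocks of $L=\lceil\sqrt{k_n}\rceil$ consecutive times, separated by gaps of length $m+p+d$.

The summands are martingale differences. So everything discarded has second moment at most $CD(\rho^{2m}+m/L+L/n)$, which is negligible.

The block sums $\Xi^{(i)}$ are independent. Since $\|\zeta_t(r)\|_\kappa\le C(n/k_n)^{\gamma/2}$, also after truncation, Burkholder's inequality gives
$$\sum_iE|\Xi^{(i)}|^\kappa\le CD^\kappa\,\frac nL\Big(\frac Ln\Big)^{\kappa/2}\Big(\frac n{k_n}\Big)^{\kappa/2-1}=CD^\kappa\Big(\frac L{k_n}\Big)^{\kappa/2-1}.$$
This is negligible. Lemma 3 and the Proposition now yield
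$$\sup_{\mathcal B_n}LR_n\simeq\max_{\mathcal G}|G|^2.\tag{15}$$

## 5. Proof of Theorem 2

In general $G$ is neither stationary nor Markov. The following argument needs no local expansion of its covariance.

**Independent blocks.** Let $V^{(1)}$ and $V^{(2)}$ denote the first $p$ and last $q$ coordinates of $V$. Since $\zeta_0(r')$ is orthogonal to $V_0^{(1)}$,
$$E\,G(r)G(r')^\top=K_r^{-1/2}E\,V_0^{(2)}(r)\zeta_0(r')^\top.$$
For shells of levels $x\le x'$, on either side, (4) therefore gives
$$\|E\,G(r)G(r')^\top\|\le C\|V_0^{(2)}(r)\|_{\kappa^*}\|\zeta_0(r')\|_\kappa\le C(x/x')^{\gamma/2}.\tag{16}$$

Let $a_n=\lceil\ell^2\rceil$. Divide the indices $k$ of the bulk levels $2^{-k}$ into consecutive runs of length $a_n$; the last run may be shorter. Each index carries both of its shells. Colour the runs cyclically with $a_n$ colours.

Some colour contains the first maximiser of $|G|$ on $\mathcal G$ with probability at most $1/a_n$. Delete that colour. The maximum is unchanged with probability tending to 1.

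What remains is a family of blocks, of order $a_n^{-2}\log n$ in number. Each has at most $a_n^2$ indices, and distinct blocks are separated by at least $a_n$ indices. By (16), covariances between blocks are negligible. Lemma 3 gives
$$\max_{\mathcal G}|G|^2\simeq\max_iM^{(i)},\tag{17}$$
where the $M^{(i)}$ are independent, and $M^{(i)}$ is distributed as the maximum of $|G|^2$ over the grid points of block $i$.

**The tail of one block.** Let $\Phi$ be the standard normal distribution function, and for $t>0$ put
$$B_i(t)=\Phi^{-1}\big(P(M^{(i)}\le t^2)\big).$$
The variable $\sqrt{M^{(i)}}$ is a convex 1-Lipschitz function of a standard Gaussian vector. We use three facts.

- $B_i$ is concave. This is Ehrhard's inequality [8], which says that $\Phi^{-1}$ of Gaussian measure is concave under Minkowski combinations of convex sets.
- $B_i(t+s)\ge B_i(t)+s$ for $s\ge0$, by the Gaussian isoperimetric inequality.
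- $B_i(t)\le t$, because $\sqrt{M^{(i)}}$ dominates a standard normal variable.

Let $\mu_i$ be the median of $\sqrt{M^{(i)}}$, so that $B_i(\mu_i)=0$. By (14), $\mu_i\le C\sqrt{\log\ell}$. For $t>\mu_i$ the three facts give
$$t-\mu_i\le B_i(t)\le t,\qquad1\le B_i'(t)\le\frac t{t-\mu_i}\quad\text{a.e.}$$
Let $p_i(u)=P(M^{(i)}>u)=1-\Phi(B_i(\sqrt u))$. By Mills' ratio, uniformly in $i$ and $u\ge\ell$,
$$\log p_i(u)=-\big(\tfrac12+o(1)\big)u,\qquad\frac{d}{du}\log p_i(u)=-\tfrac12+o(1)\quad\text{a.e.}$$

**Conclusion.** Define $c_n$ by $\sum_ip_i(c_n)=1$. There are $e^{\ell(1+o(1))}$ blocks, so the first relation gives $c_n\sim2\ell$ and $\max_ip_i(c_n+z)\to0$. Since $\log p_i$ is locally Lipschitz, the second gives $\sum_ip_i(c_n+z)\to e^{-z/2}$. Therefore
$$P\big(\max_iM^{(i)}\le c_n+z\big)=\prod_i\big(1-p_i(c_n+z)\big)\to\exp(-e^{-z/2}).$$
By (15) and (17), the same limit holds for $\sup_{\mathcal B_n}LR_n$. By the Proposition, this supremum equals $M_n$ with probability tending to 1. ∎

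## 6. Proof of Theorem 3

We need a crossing estimate that is uniform over all covariance functions. The proof uses the method of mixtures of likelihood ratios of Robbins and Siegmund [16] and Lai and Siegmund [12]. Related approximations for trimmed threshold autoregression tests were derived by Chan [4] from the Poisson clumping heuristic.

Put $\Psi(u)=(u/2)^{q/2}e^{-u/2}/\Gamma(q/2)$.

**Lemma 4.** Let $W(t)$, $t_0\le t\le t_1$, be a continuous centred Gaussian process in $\mathbb R^q$ with independent increments and positive definite covariance $H(t)$. Put
$$M=\max_tW(t)^\top H(t)^{-1}W(t),\qquad T=\frac1q\log\frac{\det H(t_1)}{\det H(t_0)}.$$
Then for $u\ge1$,
$$\Big|\frac{P(M\ge u)}{\Psi(u)}-T\Big|\le C_q(1+T)\frac{E\sqrt M}{\sqrt u}.$$

*Proof.* Let $\varsigma$ be the first time at which $W^\top H^{-1}W\ge u$, with $\varsigma=\infty$ if there is none. The chi-square tail gives $P(\varsigma=t_0)\le C_q\Psi(u)/u$, which is within the stated error.

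Put $D(t)=\det H(t)^{1/2}$. For $v\in\mathbb R^q$ consider the mean-one martingale
$$\Lambda_v(t)=\exp\big(v^\top W(t)-v^\top H(t)v/2\big).$$
On the event $\{t_0<\varsigma\le t_1\}$, continuity gives
$$\int\Lambda_v(\varsigma)\,dv=(2\pi)^{q/2}e^{u/2}/D(\varsigma).$$
Under the measure $\Lambda_v(t_1)\,dP$, the process $W$ has the law of $W+Hv$. Let $\varsigma_v$ be the crossing time of $W+Hv$. Optional stopping and Fubini's theorem give
$$P(t_0<\varsigma\le t_1)=(2\pi)^{-q/2}e^{-u/2}\,E\int D(\varsigma_v)1\{t_0<\varsigma_v\le t_1\}\,dv.\tag{18}$$

Fix a path, and let $m(t)$ be the volume of $\{v:\varsigma_v>t\}$. This set lies in the ellipsoid
$$\{v:|H(t)^{-1/2}W(t)+H(t)^{1/2}v|<\sqrt u\}.$$
Since $H$ is nondecreasing, it contains $\{v:|H(t)^{1/2}v|<\sqrt u-\sqrt M\}$. With $\omega_q$ the volume of the unit ball, it follows that
$$m(t)=\omega_qu^{q/2}\frac{a(t)}{D(t)},\qquad1-q\sqrt{M/u}\le a(t)\le1.$$
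Integrating by parts, the integral in (18) equals
$$-\int_{(t_0,t_1]}D\,dm=\omega_qu^{q/2}\Big[a(t_0)-a(t_1)+\int_{t_0}^{t_1}a\,d\log D\Big].$$
The bracket is $qT/2+O\big((1+T)\sqrt{M/u}\big)$. Finally, $(2\pi)^{-q/2}\omega_qu^{q/2}e^{-u/2}=(2/q)\Psi(u)$. ∎

**Proof of Theorem 3.** In (17), discard the at most two blocks that contain an index $k\le a_n$. By (14), their maximum is $o_p(\ell)$. Every remaining level is at most $2^{-a_n}$, which is negligible.

For $h\ge p+d$ the two vectors in (O) are independent, and $|E\xi^\pm_t(x)|\le\sqrt{qx}$. So (O) extends to all $h\ne0$. On the remaining shells we obtain
$$E\,V_0^{(2)}(r)V_0^{(2)}(r')^\top=\Big(\sum_j\pi_j^2\Big)E\,U_0^{(2)}(r)U_0^{(2)}(r')^\top+\text{negligible}.$$
Also, $\Omega_{21}$ is negligible by (4).

Let $W^-$ and $W^+$ be independent Gaussian processes with independent increments and covariances $H^\pm(\cdot)$. For $r$ in a shell of level $x$, the vectors $H^\pm(x)^{-1/2}W^\pm(x(r))$ have covariance exactly $E\,U_0^{(2)}(r)U_0^{(2)}(r')^\top$. For opposite sides both quantities vanish, since the two tail events are disjoint.

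Standardise these vectors by the inverse square roots of their covariance matrices, and call the result $G^\circ(r)$. The covariances of $G$ and $G^\circ$ differ negligibly. Moreover $G^\circ$ satisfies (13) and (14), and
$$|G^\circ(r)|^2=W^\pm(x(r))^\top H^\pm(x(r))^{-1}W^\pm(x(r)).$$

By Lemma 3 we may replace $G$ by $G^\circ$ in each independent block. By (13) we may then replace each grid maximum by the supremum over the block. Lemma 4 applies separately to each side of each block, with $E\sqrt M\le C\sqrt{\log\ell}$.

By (5), each shell contributes between 0 and $C$ to the corresponding $T$. The number of indices $k\le\log_2n$ outside the retained blocks is
$$O\big(a_n^2+a_n^{-1}\log n+\log k_n\big)=o(\log n).$$
Hence the values of $T$ sum to $\tau_n+o(\log n)$. There are $o(\log n)$ blocks and $\tau_n\asymp\log n$. So for $u\sim2\ell$ the exceedance probabilities sum to $(1+o(1))\tau_n\Psi(u)$.

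Take $u=2\log\tau_n+q\log\log\tau_n-2\log\Gamma(q/2)+z$. Then $\tau_n\Psi(u)\to e^{-z/2}$, and the individual probabilities tend to 0 uniformly. Independence completes the proof. ∎

## 7. Proof of the Corollary

**Part 1.** Let $\mathbf e=(\varepsilon_{t-1},\dots,\varepsilon_{t-p-d})$. The event $J_t^\pm(x)=1$ is a half-space $B$ for $\mathbf e$, so the conditional law of $\mathbf e$ given $B$ is log-concave. Borell's lemma [2] says that the $L^\kappa$ and $L^2$ norms of a seminorm are comparable under any log-concave law, with a constant depending only on $\kappa$. This is the first inequality of (T).

For the second inequality put $L=\log(e/x)$ and $\delta=L^{-\beta}$. Exponential tails give $P(|\mathbf e|>CL)\le x/2$ and $E[|\mathbf e|^2\mid B]\le CL^2$. By concavity, the log-density of $\mathbf e$ is $O(L^\beta)$-Lipschitz on the ball of radius $CL+2$.

Given a unit vector $v$, one of the translations by $\pm2\delta v$ maps $B$ into itself. It maps
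$$B\cap\{|\mathbf e|\le CL,\ |v^\top\mathbf e|<\delta\}\quad\text{into}\quad B\cap\{|v^\top\mathbf e|\ge\delta\},$$
and it changes the density by a bounded factor. Hence $P(|v^\top\mathbf e|\ge\delta\mid B)\ge c$. Consequently
$$cxL^{-2\beta}I\le H^\pm(x)\le CxL^2I.$$
This completes (T) and gives $\tau_n\sim2\log n$.

It remains to check (O). Let $\beta^*$ be the exponent conjugate to $\beta$. A finite vector $\mathbf e$ of errors has density $\exp\{-(c_0+o(1))\|z\|_\beta^\beta\}$ as $|z|\to\infty$. Laplace's method and Hölder duality give, for fixed $a\neq0$,
$$-\log P(a^\top\mathbf e>s)\sim c_0\big(s/\|a\|_{\beta^*}\big)^\beta\qquad(s\to\infty).\tag{19}$$

Let $a$ and $a'$ be the coefficient vectors of $y_0$ and $y_h$, where $h\ge1$. Then $\|a\pm a'\|_{\beta^*}<2\|a\|_{\beta^*}$. For $\beta>1$ this follows from strict convexity of the norm. For $\beta=1$ it holds because $|\phi_{0i}|<1$ and the unit coefficients of $a$ and $a'$ are in different positions.

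By (19), the two tail quantiles of $y_0$ at level $x$ are $\pm(1+o(1))s_x$ for a common $s_x\to\infty$. A joint tail event forces $\pm y_0\pm y_h\ge(2+o(1))s_x$. Applying (19) again gives $E\,J_0^\pm(x)J_h^\pm(x)\le Cx^{1+c}$.

For levels $x'\le x$, in either order, the joint probability is therefore at most
$$\min(x',Cx^{1+c})\le C\sqrt{xx'}\,x^{c/2}.$$
Hölder's inequality with exponents $\kappa,\kappa,1/\gamma$, together with (4), bounds the norm in (O) by $Cx^{c\gamma/2}$. Theorem 3 applies.

**Part 2.** If $d>q$, then $Z_t$ is independent of $y_{t-d}$. So $H^\pm(x)=xI$, (T) holds, and $\tau_n=2\log n$. If $q=1$ and $h\ge1$, the centred variable $Z_h=\varepsilon_{h-1}$ is independent of $(Z_0,y_{-d},y_{h-d})$. The expectation in (O) is then zero.

**Part 3.** Fix $\kappa\in(2,\alpha)$ and put $s=x^{-1/\alpha}$. For small $x$, the tail quantiles of $y_t$ at level $x$ have order $s$.

Write $v=v'+v''$, where $v'$ is supported on the coordinates of $Z_t$ that occur in $y_{t-d}$ with a nonzero coefficient, and $v''$ on the others. Those others are centred and independent of $(v'^\top Z_t,y_{t-d})$. For $J=J_t^\pm(x)$ and any single error $\varepsilon$,
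$$E|\varepsilon|^\kappa J\le s^\kappa x+E|\varepsilon|^\kappa1\{|\varepsilon|>s\}\le Cs^\kappa x.$$
Thus the conditional $L^\kappa$ norm of $v^\top Z_t$ is at most $C(s|v'|+|v''|)$.

For a matching lower bound when $v'\ne0$, take the coordinate at which $|v_i'|$ is largest. Consider the event that this error exceeds $Cs$ in the appropriate direction, while the other errors in $y_{t-d}$ are bounded. For small $x$ this event has probability at least $cx$, lies in $\{J=1\}$, and forces $|v'^\top Z_t|\ge cs|v'|$. Hence
$$E\big[(v^\top Z_t)^2\mid J=1\big]\ge c\big(s^2|v'|^2+|v''|^2\big).$$
For $x$ bounded away from 0, this bound follows from positive definiteness of $H^\pm$. So (T) holds.

Now let $q=d=1$. Then $H^\pm(x)\asymp x^{1-2/\alpha}$, so $\tau_n\sim2(1-2/\alpha)\log n$. Put $\bar x=\max(x,x')$ and $\varrho=\bar x/\min(x,x')$. Since $Z_h$ is independent of $(Z_0,y_{-1})$,
$$|E\,\xi_0(x)\xi_h(x')|\le\frac{E|\xi_0(x)|\;E|Z_h|}{H(x')^{1/2}}\le C\bar x^{1/\alpha}\varrho^{1/2}.$$
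By (4), the same quantity is at most $C\varrho^{-\gamma/2}$. Take the geometric mean of the two bounds with weights $\gamma/(1+\gamma)$ and $1/(1+\gamma)$. The powers of $\varrho$ cancel, which proves (O). ∎

## 8. Proof of Theorem 4

Replace $k_n$ by $k_n/2$ in the definition of the bulk. Sections 3–5 hold unchanged. In particular, $M_n\simeq\max_{\mathcal G}|G|^2$.

The sequence $y$ is $p$-dependent. By Chebyshev's inequality, with probability tending to 1 the range used for $M_n^*$ contains $\{r:x(r)\ge2k_n/n\}$ and is contained in the bulk. It therefore differs from the bulk only within a bounded number of shells.

The statistic $LR_n^*(r)$ is unchanged by the reparametrisation and shell normalisation of Section 2. After these changes its regressors are, up to sign,
$$\hat V_t(r)=\sum_{j<t}\hat\pi_j\hat U_{t-j}(r).$$
Here hats indicate the use of $\hat\phi$, the null residuals, and zero initial values.

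We have $\hat\phi-\phi_0=O_p(n^{-1/2})$. By (7) and the initial-value bounds of Section 2.2, uniformly over the bulk,
$$\frac1n\sum_t\Big(|\hat U_t(r)-U_t(r)|^2+|\hat V_t(r)-V_t(r)|^2\Big)\le O_p(1)\frac{\|N^{-1}\|^2}n.$$
The right side is negligible. By Lemma 2(c), the sample cross-moments of $\hat V$ and $\hat U$ therefore differ negligibly from the population cross-moments of $V$ and $U$, uniformly over pairs of bulk thresholds.

Now
$$LR_n^*(r)=|\hat P_rS_n^*(r)|^2,\qquad S_n^*(r)=n^{-1/2}\sum_t\varepsilon_t^*\hat V_t(r),$$
where $\hat P_r$ is formed from the sample Gram matrix and $\sup\|\hat P_r-P_r\|$ is negligible. Given the data, $S_n^*$ is Gaussian. The proof of Lemma 3 needs only a covariance error below one fixed negative power of $\log n$, so it applies conditionally. Thus the conditional law of $\max_{\mathcal G}LR_n^*$ is within Lévy distance $o_p(1)$ of the law of $\max_{\mathcal G}|G|^2$.

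For $r<r'$ in one shell, Young's convolution inequality gives
$$E\big[|S_n^*(r)-S_n^*(r')|^2\mid\text{data}\big]\le\frac Cn\sum_t|\hat U_t(r)-\hat U_t(r')|^2.$$
The right side is an additive function of the interval $(r,r']$. With probability tending to 1, it is at most $C\eta^\gamma$ within every cell and at most $C$ within every shell. Additivity gives covering numbers $O(\epsilon^{-2})$ at relative radius $\epsilon$.

Dudley's bound and Gaussian concentration now show two things. The largest oscillation of $S_n^*$ over a cell is $O_p(\eta^{\gamma/2}\sqrt\ell)$. Also, $LR_n^*$ is uniformly $O_p(1)$ on a bounded number of shells.

Since the grid maximum diverges, these facts and (13) give $M_n^*=\max_{\mathcal G}LR_n^*+o_p(1)$. By Theorem 2, the conditional law of $M_n^*-c_n$ converges in probability to the same Gumbel law as $M_n-c_n$. That law is continuous, so the distribution functions converge uniformly. ∎

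## References

Dudley's entropy bound, Gaussian concentration and Gaussian isoperimetry can be found in [5].

1. F. Angelini, M. Castellani, S. Giannerini and G. Goracci. Testing for threshold effects in presence of heteroskedasticity and measurement error with an application to Italian strikes. arXiv:2308.00444 (2023).
2. C. Borell. Convex measures on locally convex spaces. *Ark. Mat.* 12 (1974), 239–252.
3. K. S. Chan. Testing for threshold autoregression. *Ann. Statist.* 18 (1990), 1886–1894.
4. K. S. Chan. Percentage points of likelihood ratio tests for threshold autoregression. *J. Roy. Statist. Soc. B* 53 (1991), 691–696.
5. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
6. M. Csörgő and L. Horváth. *Limit Theorems in Change-Point Analysis.* Wiley, 1997.
7. D. A. Darling and P. Erdős. A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* 23 (1956), 143–155.
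8. A. Ehrhard. Symétrisation dans l'espace de Gauss. *Math. Scand.* 53 (1983), 281–301.
9. S. Giannerini, G. Goracci and A. Rahbek. The validity of bootstrap testing for threshold autoregression. *J. Econometrics* 239 (2024).
10. G. Goracci, S. Giannerini, K. S. Chan and H. Tong. Testing for threshold effects in the TARMA framework. *Statist. Sinica* 33 (2023), 1879–1901.
11. B. E. Hansen. Inference when a nuisance parameter is not identified under the null hypothesis. *Econometrica* 64 (1996), 413–430.
12. T. L. Lai and D. Siegmund. A nonlinear renewal theory with applications to sequential analysis I. *Ann. Statist.* 5 (1977), 946–954.
13. G. Li and W. K. Li. Testing for threshold moving average with conditional heteroscedasticity. *Statist. Sinica* 18 (2008), 647–665.
14. G. Li and W. K. Li. Testing a linear time series model against its threshold extension. *Biometrika* 98 (2011), 243–250.
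15. S. Ling and H. Tong. Testing for a linear MA model against threshold MA models. *Ann. Statist.* 33 (2005), 2529–2552.
16. H. Robbins and D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* 41 (1970), 1410–1429.
17. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes.* Springer, 1996.
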